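\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Div}{\operatorname{div}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\T}{\mathrm T}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title[Elastodynamics with surface tension via relaxed inertia]
{A short proof of local well-posedness for free-boundary incompressible
elastodynamics with surface tension via relaxed inertia}
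\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gu and Lei on the local well-posedness of
two-dimensional incompressible neo-Hookean elastodynamics with a free boundary,
surface tension and the natural balance of forces. The hypotheses and the energy
are unchanged. We regard both the pressure and the tangent angle of the boundary
as Lagrange multipliers. The static operator is then a smooth map between Sobolev
spaces, and its linearization is invertible after a shift. Replacing $\pa_t^2$ by
$(1+\ep\pa_t)^{-2}\pa_t^2$ turns the evolution into an ordinary differential
equation. A single energy identity, for three time derivatives, gives bounds
independent of $\ep$. No existence theory for viscous or linearized evolution
problems is used.
\end{abstract}

\maketitle

\section{Introduction}

The velocity $u$, the deformation tensor $F$ and the pressure $\mathsf p$ of an
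incompressible neo-Hookean body occupying a plane region $\Omega(t)$ obey
\begin{equation}\label{euler}
\begin{cases}
\pa_tu+u\cdot\nabla u+\nabla\mathsf p=\Div(FF^\T)&\text{in }\Omega(t),\\
\pa_tF+u\cdot\nabla F=\nabla u\,F&\text{in }\Omega(t),\\
\Div u=0,\quad \Div F^\T=0&\text{in }\Omega(t).
\end{cases}
\end{equation}
A free boundary with surface tension $\sigma>0$ is carried by $u$, and the forces
on it balance:
\begin{equation}\label{balance}
(-\mathsf pI+FF^\T-I)n=\sigma Hn\quad\text{on }\pa\Omega(t).
\end{equation}
Here $n$ is the outward unit normal and $Hn$ is the curvature vector.

Gu and Lei \cite{GL} proved that this problem is locally well posed. They add a
viscosity, solve the viscous free boundary problem by the methods of
\cite{Le,XZZ}, and obtain bounds uniform in the viscosity from separate estimates
for the pressure, the mixed tangential derivatives, the time derivatives and the
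normal derivatives. The purpose of this paper is to prove their theorem directly.
Apart from standard facts about Sobolev and Hilbert spaces, we use only the
solvability of the divergence equation on a square and Picard's theorem for
ordinary differential equations in a Banach space.

\subsection{Reformulation in Lagrangian coordinates}
Let $\Omega=\mathbb T\times(0,1)$ with $\mathbb T=\mathbb R/\mathbb Z$, let
$\Gamma=\pa\Omega$, and let $N=N_2e_2$, $N_2=\pm1$, be the outward normal. Denote
by $\eta$ the flow map, by $v$ and $q$ the Lagrangian velocity and pressure, and
by $\cA$ the cofactor matrix of $F=\nabla\eta$. As in \cite{GL} we take
$\sigma=1$. Then \eqref{euler}--\eqref{balance} becomes
\begin{equation}\label{main}
\begin{cases}
\eta_t=v,\qquad v_t+\cA\nabla q=\Delta\eta,\qquad \cA:\nabla v=0&\text{in }\Omega,\\[1mm]
FN-(q+1)\cA N=\pa_1\Big(\dfrac{\pa_1\eta}{\abs{\pa_1\eta}}\Big)&\text{on }\Gamma,\\[2mm]
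(\eta,v)|_{t=0}=(\eta_0,v_0),\qquad \det\nabla\eta_0=1,\qquad \cA(0):\nabla v_0=0.
\end{cases}
\end{equation}
In particular $\det\nabla\eta=1$ at all times. We require $\nabla\eta_0$,
$\eta-\eta_0$, $v$ and $q$ to be periodic in $x_1$. This covers an annular body as
well as a periodic layer.

\subsection{Main result}
The energy of \cite{GL} is
\[
\fE(t)=\sum_{j=0}^3\Big(\norm{\pa_t^j\nabla\eta}_{H^{3-j}(\Omega)}^2
+\norm{\pa_t^jv}_{H^{3-j}(\Omega)}^2
+\abs{n\cdot\pa_t^j\pa_1^{4-j}\eta}_{L^2(\Gamma)}^2\Big).
\]
At $t=0$ the time derivatives are computed from the equations, as recalled in
Section~\ref{s:comp}.

\begin{theorem}\label{thm}
Let the data $(\eta_0,v_0)$ in \eqref{main} satisfy $\fE(0)<\infty$ and the
compatibility conditions \eqref{comp}. There are a time $T_0\ge1/P(\fE(0))$ and a
solution $(\eta,v,q)$ of \eqref{main} on $[0,T_0]$ such that
\begin{equation}\label{bound}
\sup_{t\in[0,T_0]}\fE(t)\le P(\fE(0)),
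\end{equation}
where $P$ is a universal polynomial. It is the only solution with
$\fE\in L^\infty(0,T_0)$.
\end{theorem}

This is the main theorem of Gu and Lei \cite[Theorem 1.1]{GL}, with the lower bound
on $T_0$ made explicit. Their method also yields an inviscid limit for viscoelastic
fluids \cite[Theorem 1.2]{GL}. That is a separate statement, and we do not address
it.

\subsection{Strategy of the proof}
The length of the boundary is a degenerate functional of $\eta$. Its second
variation sees only the normal displacement, so the domain of the linearized
operator depends on the state. We remove this difficulty by making the tangent
angle $\theta$ an independent unknown. With $p=q+1$ and $U=(\eta,p,\theta)$, set
\begin{equation}\label{E}
E(U)=\int_\Omega\Big(\frac12\abs{\nabla\eta}^2-p\,(\det\nabla\eta-1)\Big)
+\int_\Gamma(\cos\theta,\sin\theta)\cdot\pa_1\eta .
\end{equation}
Then \eqref{main} reads $\eta_{tt}+E'(U)=0$. The map $E'$ is smooth between
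\emph{fixed} Sobolev spaces, and $E''$ is invertible after a shift
(Proposition~\ref{p:ell}). This one elliptic fact controls the pressure, all
spatial derivatives and the extra regularity of the boundary.

It also produces approximate solutions. Up to a small forcing term, we solve
\[
(1+\ep\pa_t)^2E'(U)+\eta_{tt}=0 .
\]
The coefficient of $U_{tt}$ is a shift of $\ep^2E''(U)$, so this is an ordinary
differential equation. Its solutions are smooth in time, and they satisfy the
incompressibility constraint and the boundary condition exactly.

It remains to estimate $W=\pa_t^3U$, with first component $w=\pa_t^3\eta$. Since
the derivatives of $E$ are symmetric, every term of the energy identity is either
a time derivative or harmless, except for a multiple of $E'''(U_t,W,W)$. That term
is removed by testing the equation once more, with $(w\cdot\nabla)u$
(Lemma~\ref{l:cancel}). The same lemma gives uniqueness.

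\subsection{A review of related results}
We know of no proof of Theorem~\ref{thm} other than that of \cite{GL}. Free
boundary problems for \eqref{euler} under other boundary conditions, such as
$F^\T n=0$, are treated in \cite{HW,HH,GW}, and with surface tension in \cite{Xu};
see \cite{Zh} for compressible materials. Ebin and Simanca \cite{ES} studied
incompressible bodies with a free boundary and no surface tension.

Several ideas below have earlier sources. Differentiating in time and recovering
spatial regularity from the static problem is the method of Dafermos and Hrusa
\cite{DH}; see Shibata and Nakamura \cite{SN} for nonlinear Neumann conditions and
Hrusa and Renardy \cite{HR} for incompressible bodies. Our relaxation replaces
$\pa_t$ by its Yosida approximation, and is akin to the time-delayed problems used
for weak solutions in \cite{BKS}. The tangent angle is a familiar unknown for
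interfaces with surface tension \cite{HLS}, and the first step in the proof of
Proposition~\ref{p:ell} follows the theory of saddle point problems \cite{Br}. The
integration by parts in Lemma~\ref{l:gard} is taken from \cite{GL}.
Lemma~\ref{l:cancel} condenses cancellations that are found in \cite{GL} by
explicit expansion, and its test function is the correction term in Alinhac's good
unknown \cite{Al}. Uniqueness is proved with the relative energy of Dafermos
\cite{Da}.

\subsection{Outline of the paper}
Sections 2 and 3 fix the notation and the initial values. Section 4 contains the
estimates for $E$ and the elliptic theory. The relaxed system is solved in
Section 5 and estimated in Section 6, and Theorem~\ref{thm} is proved in Section 7.
The Appendix constructs the initial data of the relaxed system.

\section{Notation}

The norms of $H^s(\Omega)$ and $H^s(\Gamma)$ are $\norm\cdot_s$ and $\abs\cdot_s$.
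The $L^2$ pairings on $\Omega$ and $\Gamma$, extended by duality, are
$(\cdot,\cdot)$ and $\ip\cdot\cdot$. The letters $C$ and $P$ stand for a universal
constant and a universal polynomial with nonnegative coefficients, and $C_0$ for a
constant bounded by $P(\fE(0))$. All three may change from line to line.

Let $^\perp$ denote rotation by $\pi/2$. The cofactor matrix $\cA(y)$ of $\nabla y$
has the divergence-free rows of the matrix $(-\pa_2y^\perp,\ \pa_1y^\perp)$, and
$\cA=\cA(\eta)$. The bilinear expression
\[
D(y,w)=\cA(y):\nabla w=\Div\big(\cA(y)^\T w\big)
=\pa_1y^\perp\cdot\pa_2w-\pa_2y^\perp\cdot\pa_1w
\]
is symmetric, and $D(y,y)=2\det\nabla y$. If $\det F=1$, then $\cA^\T=F^{-1}$.

A \emph{state} is a triple $U=(\eta,p,\theta)$, where $\theta$ is a real function
on the boundary. We associate with it
\[
\tau=(\cos\theta,\sin\theta),\qquad \nu=\tau^\perp,\qquad \ell=\tau\cdot\pa_1\eta,
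\qquad [U]_s=1+\norm{\nabla\eta}_{s-1}+\norm p_{s-1}+\abs{\pa_1\theta}_{s-3/2}.
\]
The functions $\nabla\eta$, $p$ and $\tau$ are periodic in $x_1$, but $\eta$ and
$\theta$ need not be. A state is \emph{admissible} if $\det\nabla\eta=1$ in
$\Omega$ and $\nu\cdot\pa_1\eta=0$, $\ell>0$ on $\Gamma$. In that case
$\pa_1\eta=\ell\tau$ and $n=N_2\nu$. Since
$\abs{\pa_1\eta}\abs{\pa_2\eta}\ge\det\nabla\eta$, an admissible state satisfies
\begin{equation}\label{lower}
\abs{\pa_1\eta}+\abs{\pa_1\eta}^{-1}\le C[U]_3\quad\text{in }\overline\Omega .
\end{equation}
A solution of \eqref{main} defines a curve of admissible states, with $p=q+1$.

Increments of states are written $W=(w,\pi,\vt)$, and test functions
$\Phi=(\phi,r,\gamma)$. They lie in the spaces of periodic functions
\[
X^s=H^s(\Omega)^2\times H^{s-1}(\Omega)\times H^{s-1/2}(\Gamma).
\]
Let $Y^1$ be the dual of $X^1$. For $k=2,3,4$, let $Y^k\subset Y^1$ consist of the
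functionals
\[
G(\Phi)=(G_1,\phi)+\ip{G_2}\phi+(G_3,r)+\ip{G_4}\gamma,
\]
normed by
$(G_1,G_2,G_3,G_4)\in H^{k-2}(\Omega)^2\times H^{k-3/2}(\Gamma)^2\times
H^{k-1}(\Omega)\times H^{k-3/2}(\Gamma)$.
We identify a vector field $f\in H^{k-2}(\Omega)$ with $(f,0,0,0)\in Y^k$, and
define $\iota:X^k\to Y^k$ by $\iota W=w$.

\section{The compatibility conditions for the initial data}\label{s:comp}

On $\Gamma$ we have $\cA N=N_2\ell\nu$, $\pa_1\tau=\pa_1\theta\,\nu$ and
$\ell\,\nu\cdot\pa_2\eta=1$. Splitting the boundary condition into its normal and
tangential parts, we can therefore write \eqref{main} as
\begin{gather}
\eta_{tt}+\cA\nabla p=\Delta\eta,\qquad \det\nabla\eta=1\quad\text{in }\Omega,\label{int}\\
N_2\pa_1\theta=\ell^{-1}-\ell p\quad\text{on }\Gamma,\label{nor}
\end{gather}
together with $\pa_1\eta\cdot\pa_2\eta=0$ on $\Gamma$.

Write $\eta_j$, $p_j$, $\theta_j$ for the formal $j$-th time derivatives at $t=0$,
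so that $\eta_1=v_0$. For $j=0,1,2$ in turn, differentiate the momentum equation
and \eqref{nor} $j$ times, and the constraint $j+2$ times. Eliminating
$\eta_{j+2}$ leaves a Dirichlet problem for $p_j$ with the operator
$\Div(\cA^\T\cA\nabla\cdot)$. This defines $p_j$ and $\eta_{j+2}$, and hence
$\fE(0)$. The tangential condition has not been used, and it must be assumed:
\begin{equation}\label{comp}
\pa_t^j(\pa_1\eta\cdot\pa_2\eta)\big|_{t=0}=0\quad\text{on }\Gamma,\qquad j=0,1,2 .
\end{equation}
These conditions are necessary for a solution with bounded energy to exist. They
are the three conditions of \cite[Section 3]{GL}, where they are written by
expanding the tangential part of
$\pa_t^j(\pa_2\eta-\abs{\pa_1\eta}^{-2}\pa_1\eta^\perp)$. (In the arXiv version of
\cite{GL}, a binomial factor $2$ is missing from the middle term for $j=2$.)

\begin{lemma}\label{l:jets}
Let $U_j=(\eta_j,p_j,\theta_j)$. Then
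$[U_0]_4+\norm{U_1}_{X^3}+\norm{U_2}_{X^2}\le C_0$. Likewise, a solution with
$\fE\in L^\infty$ satisfies
$[U]_4+\norm{U_t}_{X^3}+\norm{U_{tt}}_{X^2}\le P(\fE(t))$ for almost every $t$.
\end{lemma}

\begin{proof}
Let $j\le2$; all bounds below are polynomial in $\fE$. Since
$\abs{\pa_1\eta}^{-1}\le\abs{\pa_2\eta}$, the trace theorem bounds
$\pa_t^j(\ell^{\pm1})$ and $\pa_t^j\tau$ in $H^{5/2-j}(\Gamma)$. Hence it bounds
$\pa_t^j\pa_1\theta$ in $H^{3/2-j}(\Gamma)$, and $\theta_t$, $\theta_{tt}$ in
$L^2(\Gamma)$. The identity $\nabla p=F^\T(\Delta\eta-\eta_{tt})$ bounds
$\pa_t^j\nabla p$ in $H^{2-j}(\Omega)$, and \eqref{nor} bounds the mean of
$\pa_t^jp$ over $\Gamma$. So $\pa_t^jp$ is bounded in $H^{3-j}(\Omega)$. Returning
to \eqref{nor}, we find that $\pa_t^j\pa_1\theta$ is bounded in
$H^{5/2-j}(\Gamma)$.
\end{proof}

\section{Preliminaries}

\subsection{The variational structure}
Let $\cN(U)=E'(U)$, with $E$ as in \eqref{E}. Thus
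\[
\cN(U)\Phi=(\nabla\eta-p\cA,\nabla\phi)+\ip\tau{\pa_1\phi}
+(1-\det\nabla\eta,r)+\ip{\nu\cdot\pa_1\eta}\gamma ,
\]
and the four components of $\cN(U)$ are
\[
-\Delta\eta+\cA\nabla p,\qquad FN-p\cA N-\pa_1\tau,\qquad 1-\det\nabla\eta,
\qquad \nu\cdot\pa_1\eta .
\]
So the equations in \eqref{main} are equivalent to
\begin{equation}\label{abs}
\eta_{tt}+\cN(U)=0,\qquad \ell>0 .
\end{equation}
Put $L_U=\cN'(U)$ and $\fa(w,\phi)=(\nabla w,\nabla\phi)-(p,D(w,\phi))$. Omitting
the base point $U$, we have
\begin{equation}\label{E2}
\begin{split}
(L_UW)\Phi=E''(W,\Phi)={}&\fa(w,\phi)-(\pi,D(\eta,\phi))-(r,D(\eta,w))\\
&+\ip\vt{\nu\cdot\pa_1\phi}+\ip\gamma{\nu\cdot\pa_1w}-\ip{\ell\vt}\gamma .
\end{split}
\end{equation}
The volume integral in $E$ is cubic. It contributes
\begin{equation}\label{E3}
-(\pi_1,D(w_2,w_3))-(\pi_2,D(w_1,w_3))-(\pi_3,D(w_1,w_2))
\end{equation}
to $E'''(W_1,W_2,W_3)$, and nothing to higher derivatives. The boundary integral
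contributes
\begin{equation}\label{Ej}
\ip{\vt_1\cdots\vt_j\,\tau^{(j)}}{\pa_1\eta}
+\sum_{i=1}^j\Big\langle\tau^{(j-1)}\prod_{l\ne i}\vt_l,\ \pa_1w_i\Big\rangle
\end{equation}
to $E^{(j)}(W_1,\dots,W_j)$, where
$\tau^{(j)}=d^j\tau/d\theta^j$ equals $\nu,-\tau,-\nu,\tau,\dots$ for
$j=1,2,3,4,\dots$

\subsection{Product estimates}

\begin{lemma}\label{l:prod}
The map $\cN:U_0+X^k\to Y^k$ is smooth for $k=3,4$. If $1\le j\le3$, $1\le k\le4$
and $s=\max(k,5/2)$, then
\begin{equation}\label{prod}
\norm{\cN^{(j)}(U)(W_1,\dots,W_j)}_{Y^k}
\le P([U]_s)\norm{W_1}_{X^s}\cdots\norm{W_{j-1}}_{X^s}\norm{W_j}_{X^k}.
\end{equation}
Moreover,
\begin{equation}\label{tame}
\norm{\cN''(U)(W,W)}_{Y^4}\le P([U]_4)\norm W_{X^3}\norm W_{X^4}.
\end{equation}
\end{lemma}

\begin{proof}
Each functional in question has the form
$(S,\nabla\phi)+\ip\beta{\pa_1\phi}+(g,r)+\ip h\gamma$. Its norm in $Y^k$ is at
most
\[
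C\big(\norm S_{k-1}+\norm g_{k-1}+\abs\beta_{k-1/2}+\abs h_{k-3/2}\big),
\]
as one sees by integrating by parts when $k\ge2$. Here $S$ and $g$ are
polynomials of degree at most two in pressures and gradients. The function $\beta$
is a product of angles $\vt_i$ with $\pm\tau$ or $\pm\nu$. The function $h$ is a
sum of such products, each multiplied by one factor $\pa_1\eta$ or $\pa_1w_i$.

Since $s\ge5/2$, the spaces $H^{s-1}(\Omega)$, $H^{s-1/2}(\Gamma)$ and
$H^{s-3/2}(\Gamma)$ are algebras. They act by multiplication on $H^{k-1}(\Omega)$,
$H^{k-1/2}(\Gamma)$ and $H^{k-3/2}(\Gamma)$, respectively. Also
$\abs\tau_{s-1/2}\le P([U]_s)$, by repeated use of $\pa_1\tau=\pa_1\theta\,\nu$.
This gives \eqref{prod}, and the smoothness follows because sine and cosine are
entire functions. For \eqref{tame}, use in addition
$\norm{g_1g_2}_3\le C(\norm{g_1}_2\norm{g_2}_3+\norm{g_1}_3\norm{g_2}_2)$ and
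$\abs{\vt^2}_{7/2}\le C\abs\vt_{5/2}\abs\vt_{7/2}$.
\end{proof}

\subsection{G\aa rding's inequality}

\begin{lemma}\label{l:gard}
Let $U$ be admissible with $[U]_3\le m$. If $w\in H^1(\Omega)$ and
$\nu\cdot\pa_1w=h_1+h_2$ on $\Gamma$, then
\begin{equation}\label{null}
\abs{(p,D(w,w))}\le P(m)\big\{(\norm w_1+\abs{h_1}_0)\norm w_{3/4}
+\abs{h_2}_{-1/2}\norm w_1\big\}.
\end{equation}
Consequently there is a polynomial $\lambda_0$ such that, for
$\lambda\ge\lambda_0(m)$ and $\vt\in L^2(\Gamma)$,
\begin{equation}\label{gard}
\fa(w,w)+\lambda\norm w_0^2+\ip{\ell\vt}\vt
\ge\tfrac12\big(\norm w_1^2+\ip{\ell\vt}\vt\big)
-P(m)\abs{\nu\cdot\pa_1w-\ell\vt}_{-1/2}^2 .
\end{equation}
\end{lemma}

\begin{proof}
For smooth $w$ we have
$(p,D(w,w))=\ip{N_2p}{\pa_1w^\perp\cdot w}-(\nabla p,\cA(w)^\T w)$. In the frame
$(\tau,\nu)$,
\[
\pa_1w^\perp\cdot w=(\tau\otimes\nu):\pa_1(w\otimes w)-2(\nu\cdot\pa_1w)(\tau\cdot w).
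\]
Integration by parts along $\Gamma$ gives
\[
(p,D(w,w))=-2\ip{\nu\cdot\pa_1w}{N_2p\,\tau\cdot w}
-\ip{N_2\pa_1(p\,\tau\otimes\nu)}{w\otimes w}-(\nabla p,\cA(w)^\T w).
\]
By density this holds for $w\in H^1$. Now \eqref{null} follows from H\"older's
inequality and the bounds
$\norm w_{L^4(\Omega)}+\norm w_{L^4(\Gamma)}\le C\norm w_{3/4}$ and
$\norm{\nabla p}_{L^4(\Omega)}+\abs{p\,\tau\otimes\nu}_1\le P(m)$.
For \eqref{gard}, take $h_1=\ell\vt$ and use \eqref{lower},
$\norm w_{3/4}\le C\norm w_0^{1/4}\norm w_1^{3/4}$ and Young's inequality.
\end{proof}

\subsection{The cancellation}
For a curve of admissible states, let $K=\nabla\eta_t\,F^{-1}$. This is the
Eulerian velocity gradient.

\begin{lemma}\label{l:cancel}
Let $U(t)$ be a curve of admissible states. At a time when
$[U]_3+\norm{U_t}_{X^3}\le m$, every $W\in X^2$ satisfies
\[
\big|E'''(U_t,W,W)+2E''\big(W,(Kw,0,0)\big)\big|
\le P(m)\big(\norm w_1+\abs\vt_0+\abs{\nu\cdot\pa_1w}_0\big)^2 .
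\]
\end{lemma}

\begin{proof}
By \eqref{E3}, \eqref{Ej} and $\nu\cdot\pa_1\eta=0$,
\[
E'''(U_t,W,W)=-2(\pi,D(\eta_t,w))-2\ip\vt{\theta_t\,\tau\cdot\pa_1w}
-(p_t,D(w,w))-\ip{\vt^2}{\tau\cdot\pa_1\eta_t}.
\]
Since $\cA(\eta_t)^\T=\pa_t(F^{-1})=-\cA^\T K$, we have $D(\eta,Kw)=-D(\eta_t,w)$.
Since $K(\ell\tau)=\pa_1\eta_t=\ell_t\tau+\ell\theta_t\nu$ on $\Gamma$, we have
$\nu\cdot K\tau=\theta_t$. Hence \eqref{E2} gives
\[
\begin{split}
E''\big(W,(Kw,0,0)\big)={}&(\pi,D(\eta_t,w))+\ip\vt{\theta_t\,\tau\cdot\pa_1w}\\
&+\fa(w,Kw)+\ip\vt{(\nu\cdot K\nu)\,\nu\cdot\pa_1w+\nu\cdot(\pa_1K)w}.
\end{split}
\]
The first two terms of the two formulas cancel in the stated combination. The
others obey the stated bound, because $p$, $p_t$, $\nabla\eta_t$ and $K$ are
bounded by $P(m)$ in $H^2(\Omega)$, and $H^{1/2}(\Gamma)\subset L^4(\Gamma)$.
\end{proof}

\subsection{The static problem}
We use the following classical fact \cite[Theorem III.3.1]{Ga}: every
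$g\in L^2((0,1)^2)$ of mean zero is the divergence of a field
$\xi\in H^1_0((0,1)^2)$ with $\norm\xi_1\le C\norm g_0$.

\begin{proposition}\label{p:ell}
Let $U$ be admissible with $[U]_4\le m$, and let $\lambda\ge\lambda_0(m)$. For
$k=1,2,3,4$, the operator $L_U+\lambda\iota:X^k\to Y^k$ is an isomorphism, and its
inverse has norm at most $P(m+\lambda)$.
\end{proposition}

\begin{proof}
In this proof $\lesssim$ allows a factor $P(m+\lambda)$.

\emph{The case $k=1$.} Let $W\in X^1$ and $G=(L_U+\lambda\iota)W$. Testing with
$(0,0,\gamma)$ gives $\abs{\nu\cdot\pa_1w-\ell\vt}_{-1/2}\le C\norm G_{Y^1}$.
Testing with $(w,-\pi,-\vt)$ produces the left side of \eqref{gard}. Hence
\begin{equation}\label{e1}
\norm w_1^2+\abs\vt_0^2\lesssim\norm G_{Y^1}\norm W_{X^1}+\norm G_{Y^1}^2 .
\end{equation}
For every $\phi\in H^1$,
\begin{equation}\label{e2}
\big|(\pi,D(\eta,\phi))-\ip{\vt\nu}{\pa_1\phi}\big|
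\lesssim(\norm w_1+\norm G_{Y^1})\norm\phi_1 .
\end{equation}
Let $c$ be the mean of $\pi$, choose $\xi\in H^1_0$ with $\Div\xi=\pi-c$ as above,
and take $\phi=F(\xi+cx_2e_2)$. Then $D(\eta,\phi)=\pi$ and
$\norm\phi_1+\abs\phi_1\lesssim\norm\pi_0$. Thus \eqref{e2} gives
$\norm\pi_0\lesssim\norm w_1+\abs\vt_0+\norm G_{Y^1}$. Every function in
$H^{1/2}(\Gamma)$ is a trace, so \eqref{e2} now bounds
$\abs{\pa_1(\vt\nu)}_{-1/2}$, and hence $\abs\vt_{1/2}$, by the same quantity.
Together with \eqref{e1}, this yields $\norm W_{X^1}\lesssim\norm G_{Y^1}$. So the
operator is injective with closed range. It is symmetric, and therefore onto.

\emph{From $k\le3$ to $k+1$.} Let $G\in Y^{k+1}$ and let $W\in X^k$ be the
solution. Denoting translation by $h$ in $x_1$ by a superscript, we have
\[
(L_U+\lambda\iota)(W^h-W)=G^h-G-(L_{U^h}-L_U)W^h .
\]
Since $\norm{U^h-U}_{X^3}\le Cm\abs h$, \eqref{prod} shows that the right side has
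$Y^k$ norm $\lesssim\abs h\,\norm G_{Y^{k+1}}$. Hence
$\norm{\pa_1W}_{X^k}\lesssim\norm G_{Y^{k+1}}$. It remains to bound $\pa_2^2w$ and
$\pa_2\pi$ in $H^{k-1}$. The interior equations are
\[
-\Delta w+\cA\nabla\pi+\cA(w)\nabla p+\lambda w=G_1,\qquad -D(\eta,w)=G_3 .
\]
The first equation, and $\pa_2$ of the second, show that
\[
-\pa_2^2w+\pa_2\pi\,\pa_1\eta^\perp\qquad\text{and}\qquad \pa_1\eta^\perp\cdot\pa_2^2w
\]
have $H^{k-1}$ norms $\lesssim\norm G_{Y^{k+1}}$. Indeed, all other terms are
already controlled in $H^{k-1}$, with coefficients in $H^2$. Multiplying the first
expression by $\pa_1\eta^\perp$ and adding the second, we bound
$\abs{\pa_1\eta}^2\pa_2\pi$. By \eqref{lower} this bounds $\pa_2\pi$, and then
$\pa_2^2w$.
\end{proof}

\section{The relaxed system}

We approximate \eqref{abs} by
\begin{equation}\label{relax}
\cN(U)=f,\qquad (1+\ep\pa_t)^2f+\eta_{tt}=a+tb ,
\end{equation}
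where $f(t)\in H^2(\Omega)$ is a vector field, and $a,b\in H^2(\Omega)$ are small
and independent of time. The following lemma, proved in the Appendix, supplies the
initial data. We suppress the index of the sequence.

\begin{lemma}\label{l:data}
There is a sequence of polynomials
$Z(t)=U_0+tZ_1+\frac{t^2}2Z_2+\frac{t^3}6Z_3$, with
$Z_j=(z_j,\varpi_j,\zeta_j)\in X^4$, that has the following properties. For
$0\le j\le3$, the functional $f_j=\pa_t^j\cN(Z(t))|_{t=0}$ is a vector field in
$H^2(\Omega)$; that is, its last three components vanish. Furthermore,
\begin{gather*}
\norm{Z_1-U_1}_{X^3}+\norm{Z_2-U_2}_{X^2}+\norm{f_0+z_2}_2+\norm{f_1+z_3}_2\to0,\\
\norm{z_3}_1+\abs{\zeta_3}_0+\norm{f_2}_0\le C_0 .
\end{gather*}
\end{lemma}

For each member of the sequence, choose $\ep\in(0,1]$ so small that
$\ep^{-2}\ge\lambda_0([U_0]_4)$ and, along the sequence, $\ep\to0$ and
$\ep\sum_{j\le3}\norm{f_j}_2\to0$. Set
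\[
a=f_0+2\ep f_1+\ep^2f_2+z_2,\qquad b=f_1+2\ep f_2+\ep^2f_3+z_3 .
\]
Then $\norm a_2+\norm b_2\to0$. After discarding finitely many members, we may
assume that all the quantities that tend to zero are at most $1$.

Eliminating $f$ from \eqref{relax} gives
\begin{equation}\label{ode}
(\ep^2L_U+\iota)U_{tt}=a+tb-\cN(U)-2\ep L_UU_t-\ep^2\cN''(U)(U_t,U_t).
\end{equation}
Let $\mathcal O\subset U_0+X^4$ be the open set on which
$\ep^2L_U+\iota:X^4\to Y^4$ is invertible. By Proposition~\ref{p:ell},
$U_0\in\mathcal O$. By Lemma~\ref{l:prod}, \eqref{ode} is an ordinary differential
equation on $\mathcal O$ with a smooth right side. Picard's theorem gives a maximal
solution $U\in C^\infty([0,T_\ep);\mathcal O)$ with $U(0)=U_0$ and $U_t(0)=Z_1$.

\begin{proposition}\label{p:relax}
For $t<T_\ep$ the state $U(t)$ is admissible, and $f=\cN(U)$ is a vector field in
$H^2(\Omega)$ satisfying \eqref{relax}. Moreover, $\pa_t^jU(0)=Z_j$ for
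$1\le j\le3$ and $\pa_t^jf(0)=f_j$ for $0\le j\le3$.
\end{proposition}

\begin{proof}
By the choice of $a$ and $b$, the polynomial $Z$ satisfies \eqref{ode} and its
time derivative at $t=0$. These two relations determine the second and third
derivatives at $t=0$, which proves the last assertion. The last three components
of $\cN(U)$ solve $(1+\ep\pa_t)^2y=0$ with $y(0)=y_t(0)=0$, so they vanish. In
particular $\det\nabla\eta=1$ and $\pa_1\eta=\ell\tau$. Then $\ell$ never vanishes,
so it remains positive.
\end{proof}

\section{Relaxation-independent a priori estimates}

In this section $W=(w,\pi,\vt)=\pa_t^3U$. Define
\[
\fM(t)=\norm{U-U_0}_{X^4}+\norm{U_t}_{X^3}+\norm{U_{tt}}_{X^2}
+\norm w_1+\abs\vt_0+\norm{f_{tt}}_0+\ep\norm{f_{ttt}}_0 .
\]
By Lemmas~\ref{l:jets} and \ref{l:data}, $\fM(0)+\norm{f(0)}_2+\norm{f_t(0)}_1\le C_0$.

\begin{theorem}\label{t:apriori}
There are $M_0\le P(\fE(0))$ and $T_0\ge1/P(\fE(0))$ such that, for $\ep\le T_0$,
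we have $\fM(t)\le M_0$ on $[0,T_0]\cap[0,T_\ep)$.
\end{theorem}

Fix $T\le1$ with $T<T_\ep$, and put $M=\max_{[0,T]}\fM$. All estimates below hold
on $[0,T]$. We write $C_M$ for any constant bounded by $P(\fE(0)+M)$, and $\Lambda$
for any constant bounded by
\[
C_0+(T+\ep)^{1/4}C_M .
\]
A polynomial in constants of type $\Lambda$ is again of type $\Lambda$.

\subsection{Lower-order estimates}
In any Banach space, the equation $(1+\ep\pa_t)y=g$ implies
$\norm y\le\norm{y(0)}+\sup\norm g$, by Duhamel's formula, and
$\ep\norm{y_t}\le\norm y+\norm g$. Apply this twice to the second equation in
\eqref{relax}, and twice to its derivative $(1+\ep\pa_t)^2f_t=b-w$. We obtain
\begin{align}
\norm f_2+\ep\norm{f_t}_2+\ep^2\norm{f_{tt}}_2&\le C_0+C\sup_{[0,T]}\norm{\eta_{tt}}_2,\label{av0}\\
\norm{f_t}_1+\ep\norm{f_{tt}}_1&\le C_0+C\sup_{[0,T]}\norm w_1 .\label{av1}
\end{align}
Since $\fM$ does not control $w_t$, we also use
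$\tilde w=w+\ep^2f_{ttt}=b-f_t-2\ep f_{tt}$. It satisfies
\begin{equation}\label{tw}
\norm{\tilde w}_1\le C_M,\qquad \norm{\tilde w_t}_0\le2M,\qquad
\norm{\tilde w-w}_0\le\ep M .
\end{equation}
Integration in time now gives
\begin{equation}\label{close}
\norm{U-U_0}_{X^3}+\norm{U_t-U_t(0)}_{X^2}+\norm{\eta_{tt}-\eta_{tt}(0)}_1
+\norm{w-w(0)}_0\le C(T+\ep)M .
\end{equation}
The last three differences are at most $2M$ in $X^3$, $H^2$ and $H^1$,
respectively. By interpolation,
\begin{equation}\label{low}
[U]_3+\norm{U_t}_{X^{5/2}}+\norm{\eta_{tt}}_{3/2}+\norm w_{3/4}+\norm{\tilde w}_0\le\Lambda .
\end{equation}

\subsection{Estimates of the pressure and the spatial derivatives}

\begin{proposition}\label{p:space}
We have
\[
M\le\Lambda+C_0\max_{[0,T]}\big(\norm w_1+\abs\vt_0+\norm{f_{tt}}_0+\ep\norm{f_{ttt}}_0\big).
\]
\end{proposition}

\begin{proof}
Let $L_0=L_{U_0}$ and $\lambda=\lambda_0([U_0]_4)\le C_0$. The equation $\cN(U)=f$
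and its first two derivatives can be written as
\begin{align*}
(L_0+\lambda\iota)U_{tt}&=f_{tt}+\lambda\eta_{tt}-(L_U-L_0)U_{tt}-\cN''(U)(U_t,U_t),\\
(L_0+\lambda\iota)U_t&=f_t+\lambda\eta_t-(L_U-L_0)U_t,\\
(L_0+\lambda\iota)(U-U_0)&=f-f(0)+\lambda(\eta-\eta_0)
-\big[\cN(U)-\cN(U_0)-L_0(U-U_0)\big].
\end{align*}
By Lemma~\ref{l:prod}, \eqref{close} and \eqref{low}, all terms on the right except
the first are bounded by $\Lambda$ in $Y^2$, $Y^3$ and $Y^4$, respectively. For the
bracket we use Taylor's formula and \eqref{tame}. Proposition~\ref{p:ell} gives
\[
\norm{U_{tt}}_{X^2}\le C_0\norm{f_{tt}}_0+\Lambda,\quad
\norm{U_t}_{X^3}\le C_0\norm{f_t}_1+\Lambda,\quad
\norm{U-U_0}_{X^4}\le C_0\norm f_2+\Lambda .
\]
Insert \eqref{av1} in the second inequality. Insert \eqref{av0}, and then the first
inequality, in the third.
\end{proof}

\subsection{The $\pa_t^3$ energy estimate}

\begin{proposition}\label{p:energy}
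We have
$\norm w_1^2+\abs\vt_0^2+\norm{f_{tt}}_0^2+\ep^2\norm{f_{ttt}}_0^2\le\Lambda(1+M)$.
\end{proposition}

\begin{proof}
Three time derivatives of $\cN(U)=f$ give
\begin{equation}\label{third}
E''(W,\Phi)+R(\Phi)=(f_{ttt},\phi),\qquad
R=3\cN''(U)(U_t,U_{tt})+\cN'''(U)(U_t,U_t,U_t).
\end{equation}
The fourth component of this equation is $\nu\cdot\pa_1w=\ell\vt-R_4$. So
\eqref{prod} and \eqref{low} imply
\begin{equation}\label{R}
\norm R_{Y^2}+\abs{\nu\cdot\pa_1w}_0\le\Lambda(1+M).
\end{equation}
Take $\Phi=W_t$ in \eqref{third}. By the symmetry of the derivatives of $E$,
\begin{equation}\label{id}
\begin{split}
\frac d{dt}\Big(\frac12E''(W,W)+R(W)\Big)-(f_{ttt},w_t)
={}&\frac72E'''(U_t,W,W)+3E'''(U_{tt},U_{tt},W)\\
&+6E^{(4)}(U_t,U_t,U_{tt},W)+E^{(5)}(U_t,U_t,U_t,U_t,W).
\end{split}
\end{equation}

\emph{The left side.} Subtract \eqref{third} with $\Phi=(0,\pi,\vt)$, whose right
side is zero. By \eqref{E2},
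\[
\tfrac12E''(W,W)+R(W)=\tfrac12\fa(w,w)+\tfrac12\ip{\ell\vt}\vt+R(w,0,0).
\]
Since $w_t=-(1+\ep\pa_t)^2f_{tt}$, we also have
\[
-(f_{ttt},w_t)=\frac12\frac d{dt}\big(\norm{f_{tt}}_0^2+\ep^2\norm{f_{ttt}}_0^2\big)
+2\ep\norm{f_{ttt}}_0^2 .
\]

\emph{The first term on the right.} By Lemma~\ref{l:cancel}, then \eqref{third}
with $\Phi=(Kw,0,0)$, and \eqref{R},
\[
\tfrac72E'''(U_t,W,W)=-7(f_{ttt},Kw)+O(C_M).
\]
Substituting $w=\tilde w-\ep^2f_{ttt}$, we find
\[
(f_{ttt},Kw)=\frac d{dt}(f_{tt},K\tilde w)-(f_{tt},K_t\tilde w+K\tilde w_t)
-\ep^2(f_{ttt},Kf_{ttt}).
\]
The last two terms are $O(C_M)$, by \eqref{tw} and $\norm K_2+\norm{K_t}_1\le C_M$.

\emph{The other terms on the right.} By \eqref{E3}, their only volume contribution
is
\[
-3(\pi,D(\eta_{tt},\eta_{tt}))-6(p_{tt},D(\eta_{tt},w))
=-3\frac d{dt}(p_{tt},D(\eta_{tt},\eta_{tt})).
\]
By \eqref{Ej}, their boundary contributions have the form $\ip\beta{\pa_1w}$ or
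$\ip{\beta\cdot\pa_1\pa_t^j\eta}\vt$ with $j\le2$. Here $\beta$ is a product of
factors $\theta_t$, $\theta_{tt}$ with $\tau$ or $\nu$, so
$\abs\beta_{3/2}\le C_M$. Since $\abs{\pa_1w}_{-1/2}\le C\norm w_1$, all of them
are $O(C_M)$.

Thus \eqref{id} becomes
\[
\frac d{dt}\Big\{\frac12\big(\norm{f_{tt}}_0^2+\ep^2\norm{f_{ttt}}_0^2
+\norm{\nabla w}_0^2+\ip{\ell\vt}\vt\big)+\mathcal C\Big\}\le C_M,
\]
where
\[
\mathcal C=-\tfrac12(p,D(w,w))+R(w,0,0)+7(f_{tt},K\tilde w)+3(p_{tt},D(\eta_{tt},\eta_{tt})).
\]
Each of these four terms is bounded by $\Lambda(1+M)$, by \eqref{low} and
\eqref{R}. For the first, use \eqref{null} with $h_2=0$. The others are at most
\[
C\norm R_{Y^2}\norm w_{3/4},\qquad CM\norm K_{L^\infty}\norm{\tilde w}_0,\qquad
CM\norm{\eta_{tt}}_{3/2}^2 ,
\]
and $\norm K_{L^\infty}\le\Lambda$. Integrate in time, and use $\fM(0)\le C_0$,
$\ell^{-1}\le\Lambda$ and $\norm w_0\le\Lambda$.
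\end{proof}

\subsection{Synthesis}

\begin{proof}[Proof of Theorem \ref{t:apriori}]
Propositions~\ref{p:space} and \ref{p:energy} give $M^2\le\Lambda(1+M)$, and hence
$M^2\le\Lambda$. That is,
\[
M^2\le C_0+(T+\ep)^{1/4}P(\fE(0)+M).
\]
Fix this $C_0$ and this $P$, with $C_0\ge\fM(0)^2$, and set
\[
M_0=(C_0+2)^{1/2},\qquad T_0=\tfrac12\big(1+P(\fE(0)+M_0)\big)^{-4}.
\]
If $T,\ep\le T_0$, the inequality excludes $M=M_0$. Since $M$ is continuous in $T$
and $\fM(0)<M_0$, we have $M<M_0$.
\end{proof}

\section{Local well-posedness for the elastodynamic system}

\begin{proof}[Proof of Theorem \ref{thm}]
\emph{Step 1: the relaxed solutions exist on $[0,T_0]$.}
Let $m=[U_0]_4+CM_0$ be the bound for $[U]_4$ given by Theorem~\ref{t:apriori}. Let
$\ep\le T_0$ be so small that $\lambda=\ep^{-2}\ge\lambda_0(m)$, and suppose that
$T_\ep\le T_0$. For this fixed $\ep$, \eqref{av0} bounds $f_t$ and $f_{tt}$ in
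$H^2$ on $[0,T_\ep)$. Apply Proposition~\ref{p:ell} with $k=4$ to
\[
(L_U+\lambda\iota)U_t=f_t+\lambda\eta_t,\qquad
(L_U+\lambda\iota)U_{tt}=f_{tt}+\lambda\eta_{tt}-\cN''(U)(U_t,U_t).
\]
It shows that $U_t$, and then $U_{tt}$, is bounded in $X^4$. So $U-U_0$ and $U_t$
converge in $X^4$ as $t\to T_\ep$. The limit state is admissible by \eqref{lower}
and has size at most $m$, so it lies in $\mathcal O$. This contradicts the
maximality of $T_\ep$.

\smallskip
\emph{Step 2: passage to the limit.}
We restore the index $\ep$. By Theorem~\ref{t:apriori} and the Arzel\`a--Ascoli
theorem, along a subsequence $U^\ep\to U$ uniformly in $X^3$ and
$U^\ep_t\to U_t$ uniformly in $X^2$. The limit is a curve of admissible states with
$\eta(0)=\eta_0$ and $\eta_t(0)=v_0$. Also
$f^\ep=\cN(U^\ep)\to\cN(U)$ uniformly in $Y^3$, while by \eqref{av1}
\[
f^\ep+\eta^\ep_{tt}=a+tb-2\ep f^\ep_t-\ep^2f^\ep_{tt}\to0
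\quad\text{uniformly in }L^2(\Omega).
\]
Hence $U$ solves \eqref{abs}, and $\pa_t^4\eta$ is the weak-$*$ limit of
$-f^\ep_{tt}$ in $L^\infty(0,T_0;L^2)$. Therefore, for almost every $t$,
\begin{equation}\label{lim}
[U]_4+\norm{U_t}_{X^3}+\norm{U_{tt}}_{X^2}+\norm{\pa_t^3\eta}_1+\abs{\pa_t^3\theta}_0
+\norm{\pa_t^4\eta}_0\le C_0 .
\end{equation}

This bounds the volume terms of $\fE$. For the boundary terms, expand
\[
\nu\cdot\pa_t^j\pa_1^{4-j}\eta=\nu\cdot\pa_t^j\pa_1^{3-j}(\ell\tau).
\]
The term with three derivatives on $\ell$ vanishes, since $\nu\cdot\tau=0$. The
term with three derivatives on $\theta$ is bounded in $L^2(\Gamma)$ by
\eqref{lim}. So are the others, because the first and second derivatives of $\ell$
in $(t,x_1)$ are bounded in $L^2(\Gamma)$, and those of $\theta$ in
$L^\infty(\Gamma)$. Thus $\fE(t)\le C_0$ for almost every $t$.

The bound extends to every $t$ by weak continuity. The functions $\pa_t^j\eta$
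$(j\le3)$, $\pa_t^j\theta$ $(j\le2)$, $p$ and $p_t$ are Lipschitz in time in weaker
norms. Hence they are weakly continuous in the spaces of \eqref{lim}. As in
Section~\ref{s:comp}, $p_{tt}$ solves a Dirichlet problem whose data are formed
from these functions and are weakly continuous in
$H^{-1}(\Omega)\times H^{1/2}(\Gamma)$. So $p_{tt}$ is weakly continuous in $H^1$,
and by \eqref{int} $\pa_t^4\eta$ is weakly continuous in $L^2$. The boundary terms
of $\fE$ are weakly continuous in $H^{-1/2}(\Gamma)$. Lower semicontinuity of the
norms now gives \eqref{bound}.

\smallskip
\emph{Step 3: uniqueness.}
Let $U$ and $\hat U$ be two solutions with the same data and bounded energy. By
Lemma~\ref{l:jets}, both are Lipschitz curves in $U_0+X^3$, with accelerations
bounded in $H^2$. In this step constants may depend on these bounds. Now let
$W=(w,\pi,\vt)=\hat U-U$, with $\vt(0)=0$, and put
\[
e^2=\norm{w_t}_0^2+\norm w_1^2+\abs\vt_0^2 .
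\]
By continuity of $\vt$, it suffices to prove that $e=0$ on every interval
$[0,t_1]$ on which $\abs\vt\le1$. Note that $\nu\cdot\pa_1w=\hat\ell\sin\vt$, so
$\abs{\nu\cdot\pa_1w}_0\le Ce$.

With $Q=\cN(\hat U)-\cN(U)-L_UW$, the difference of the equations is
\begin{equation}\label{diff}
w_{tt}+L_UW+Q=0 .
\end{equation}
Both states are admissible, so $2D(\eta,w)=-D(w,w)$. The relative energy is
therefore
\[
\mathcal H=\tfrac12\norm{w_t}_0^2+E(\hat U)-E(U)-E'(U)W
=\tfrac12\norm{w_t}_0^2+\tfrac12\fa(w,w)+\int_\Gamma\hat\ell\,(1-\cos\vt).
\]
Differentiating the first expression and using \eqref{diff}, we get
$\mathcal H'=Q(U_t)$. By Taylor's formula,
\[
Q(U_t)=\tfrac12E'''(U_t,W,W)+O(e^2).
\]
Indeed, the remainder is an average of $E^{(4)}(U+sW)(W,W,W,U_t)$, and by
\eqref{Ej} its integrand is $\vt^2$ times a bounded function. Next, with $K$ the
velocity gradient of $U$,
\[
Q(Kw,0,0)=-(\pi,D(w,Kw))+\ip{\hat\tau-\tau-\vt\nu}{K\pa_1w+(\pa_1K)w}=O(e^2).
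\]
Here we used that $\pi$, $K$ and $\pa_1w$ are bounded functions, that
$\abs{\hat\tau-\tau-\vt\nu}\le\vt^2\le\abs\vt$, and that
$\abs{(\pa_1K)w}_0\le C\norm w_1$. Lemma~\ref{l:cancel} and \eqref{diff}, tested
with $(Kw,0,0)$, now give
\[
\mathcal H'=(w_{tt},Kw)+O(e^2)=\frac d{dt}(w_t,Kw)+O(e^2).
\]
By \eqref{null} and Young's inequality,
$\mathcal H-(w_t,Kw)\ge ce^2-C\norm w_0^2$ for some $c>0$. Since
$\norm{w(t)}_0^2\le t\int_0^te^2$, we conclude that $e^2(t)\le C\int_0^te^2$. Hence
$e=0$ and $\hat\eta=\eta$. Finally $\hat p=p$, by \eqref{int} and \eqref{nor}.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{l:data}]
Throughout, $\fa$, $\ell$, $\nu$ and the derivatives of $\cN$ are taken at $U_0$.
Let $L_0=L_{U_0}$, $\lambda=\lambda_0([U_0]_4)$ and
$\cG=(L_0+\lambda\iota)^{-1}$, and put
\[
Q_2(Z_1)=\cN''(Z_1,Z_1),\qquad Q_3(Z_1,Z_2)=3\cN''(Z_1,Z_2)+\cN'''(Z_1,Z_1,Z_1).
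\]
Then
\[
f_0=\cN(U_0),\quad f_1=L_0Z_1,\quad f_2=L_0Z_2+Q_2(Z_1),\quad f_3=L_0Z_3+Q_3(Z_1,Z_2).
\]
By \eqref{prod}, $Q_2$ and $Q_3$ are continuous from $X^3$ and $X^3\times X^2$ into
$Y^2$, and they take arguments in $X^4$ to $Y^4$. The definitions of
Section~\ref{s:comp} and the conditions \eqref{comp} say that \eqref{abs} and its
first two time derivatives hold at $t=0$. Thus
\[
f_0=-\eta_2,\qquad U_1=\cG(\lambda\eta_1-\eta_3),\qquad
U_2=\cG\big(\lambda\eta_2-\eta_4-Q_2(U_1)\big).
\]

\emph{A density statement.} Consider
\[
\mathbb V=\{\phi\in H^1(\Omega)^2:\ D(\eta_0,\phi)=0,\ \nu\cdot\pa_1\phi\in L^2(\Gamma)\},
\]
with the norm $\norm\phi_1+\abs{\nu\cdot\pa_1\phi}_0$. By \eqref{gard}, it is a
Hilbert space for the equivalent inner product
\[
\mathfrak b(\psi,\phi)=\fa(\psi,\phi)+\lambda(\psi,\phi)
+\ip{\ell^{-1}\nu\cdot\pa_1\psi}{\nu\cdot\pa_1\phi}.
\]
For a vector field $g\in H^2$, let $\psi_g$ be the first component of
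$\cG g\in X^4$. By \eqref{E2}, $\psi_g\in\mathbb V$, the angle component of $\cG g$
is $\ell^{-1}\nu\cdot\pa_1\psi_g$, and $\mathfrak b(\psi_g,\phi)=(g,\phi)$ for all
$\phi\in\mathbb V$. So only $\phi=0$ is orthogonal to every $\psi_g$, and the
$\psi_g$ are dense in $\mathbb V$.

\emph{The construction.} Let $y\in H^2$ be the first component of
$-\cG Q_3(U_1,U_2)\in X^2$. The third component of its equation, and the third time
derivative of $\det\nabla\eta=1$, give
\[
D(\eta_0,y)=-3D(\eta_1,\eta_2)=D(\eta_0,\eta_3).
\]
Since $\abs{\nu\cdot\pa_1\eta_3}_0^2\le\fE(0)$, we have $\eta_3-y\in\mathbb V$, with
norm at most $C_0$. Choose sequences $g_3,g_2\in H^2$ with
\[
\psi_{g_3}\to\eta_3-y\ \text{ in }\mathbb V,\qquad
g_2\to\lambda\eta_2-\eta_4\ \text{ in }L^2 .
\]
Set $g_1=\lambda\eta_1-y-\psi_{g_3}$. Then $g_1\in H^2$ and
$g_1\to\lambda\eta_1-\eta_3$ in $H^1$. Define elements of $X^4$ by
\[
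Z_1=\cG g_1,\qquad Z_2=\cG\big(g_2-Q_2(Z_1)\big),\qquad
Z_3=\cG g_3-\cG Q_3(Z_1,Z_2).
\]
Then $f_j=g_j-\lambda z_j$ is a vector field in $H^2$ for $j=1,2,3$. By
Proposition~\ref{p:ell}, we obtain in turn $Z_1\to U_1$ in $X^3$, $Z_2\to U_2$ in
$X^2$, and $Z_3-\cG g_3\to-\cG Q_3(U_1,U_2)$ in $X^2$. Hence
\[
f_0+z_2=z_2-\eta_2\to0,\qquad
f_1+z_3=\lambda(\eta_1-z_1)+(z_3-\psi_{g_3}-y)\to0\qquad\text{in }H^2,
\]
and $f_2\to-\eta_4$ in $L^2$. After finitely many members are discarded,
$\norm{f_2}_0\le C_0$, and $\psi_{g_3}$ and $Z_3-\cG g_3$ are bounded by $C_0$ in
$\mathbb V$ and $X^2$. This gives $\norm{z_3}_1+\abs{\zeta_3}_0\le C_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} S. Alinhac.
Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires
hyperboliques multidimensionnels.
\emph{Comm. Partial Differential Equations} \textbf{14} (1989), 173--230.

\bibitem{BKS} B. Bene\v sov\'a, M. Kampschulte, S. Schwarzacher.
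A variational approach to hyperbolic evolutions and fluid-structure interactions.
\emph{J. Eur. Math. Soc.} \textbf{26} (2024), 4615--4697.

\bibitem{Br} F. Brezzi.
On the existence, uniqueness and approximation of saddle-point problems arising
from Lagrangian multipliers.
\emph{RAIRO Anal. Num\'er.} \textbf{8} (1974), 129--151.

\bibitem{Da} C. M. Dafermos.
The second law of thermodynamics and stability.
\emph{Arch. Ration. Mech. Anal.} \textbf{70} (1979), 167--179.

\bibitem{DH} C. M. Dafermos, W. J. Hrusa.
Energy methods for quasilinear hyperbolic initial-boundary value problems.
Applications to elastodynamics.
\emph{Arch. Ration. Mech. Anal.} \textbf{87} (1985), 267--292.

\bibitem{ES} D. G. Ebin, S. R. Simanca.
Deformations of incompressible bodies with free boundaries.
\emph{Arch. Ration. Mech. Anal.} \textbf{120} (1992), 61--97.

\bibitem{Ga} G. P. Galdi.
\emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations:
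Steady-State Problems}. 2nd ed., Springer, New York, 2011.

\bibitem{GL} X. Gu, Z. Lei.
Local well-posedness of free-boundary incompressible elastodynamics with surface
tension via vanishing viscosity limit.
\emph{Arch. Ration. Mech. Anal.} \textbf{245} (2022), 1285--1338; arXiv:2008.13354.

\bibitem{GW} X. Gu, F. Wang.
Well-posedness of the free boundary problem in incompressible elastodynamics under
the mixed type stability condition.
\emph{J. Math. Anal. Appl.} \textbf{482} (2020), 123529.

\bibitem{HW} C. Hao, D. Wang.
A priori estimates for the free boundary problem of incompressible neo-Hookean
elastodynamics.
\emph{J. Differential Equations} \textbf{261} (2016), 712--737.

\bibitem{HLS} T. Y. Hou, J. S. Lowengrub, M. J. Shelley.
Removing the stiffness from interfacial flows with surface tension.
\emph{J. Comput. Phys.} \textbf{114} (1994), 312--338.

\bibitem{HR} W. J. Hrusa, M. Renardy.
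An existence theorem for the Dirichlet problem in the elastodynamics of
incompressible materials.
\emph{Arch. Ration. Mech. Anal.} \textbf{102} (1988), 95--117.

\bibitem{HH} X. Hu, Y. Huang.
Well-posedness of the free boundary problem for incompressible elastodynamics.
\emph{J. Differential Equations} \textbf{266} (2019), 7844--7889.

\bibitem{Le} H. V. J. Le Meur.
Well-posedness of surface wave equations above a viscoelastic fluid.
\emph{J. Math. Fluid Mech.} \textbf{13} (2011), 481--514.

\bibitem{SN} Y. Shibata, G. Nakamura.
On a local existence theorem of Neumann problem for some quasilinear hyperbolic
systems of 2nd order.
\emph{Math. Z.} \textbf{202} (1989), 1--64.

\bibitem{XZZ} Li Xu, P. Zhang, Z. Zhang.
Global solvability of a free boundary three-dimensional incompressible
viscoelastic fluid system with surface tension.
\emph{Arch. Ration. Mech. Anal.} \textbf{208} (2013), 753--803.

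\bibitem{Xu} Longhui Xu.
Local well-posedness of the free-boundary problem in incompressible elastodynamics
with surface tension.
Preprint (2024), arXiv:2411.14840.

\bibitem{Zh} J. Zhang.
Local well-posedness and incompressible limit of the free-boundary problem in
compressible elastodynamics.
\emph{Arch. Ration. Mech. Anal.} \textbf{244} (2022), 599--697.

\end{thebibliography}
\end{document}
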